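\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}

\title[Symmetry breaking in an inequality for Riesz potentials]
{The Sharp Planar Constant and Symmetry Breaking in a
Bourgain--Brezis--Mironescu Inequality for Riesz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inequality of Hoang, Moen, and P\'erez bounds the Riesz potential
\(I_\alpha(\mathcal D^\alpha f)\) of Spector's nonlinear fractional derivative
pointwise by \(I_1(|\nabla f|)\). Jleli and Samet found its best constant in
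dimensions \(n\geq3\), and asked whether radial functions are also optimal in the
plane, at least for \(\alpha\) near \(1\). We compute the planar constant in closed
form for every \(0<\alpha<1\) and show that the answer is negative. There is a
threshold \(\alpha_*\approx0.868\), the unique root of
\(1+\tan(\pi\alpha/2)=2\Gamma(1-\alpha)/\Gamma(1-\alpha/2)^2\), such that radial
functions are optimal exactly when \(\alpha\leq\alpha_*\). Above the threshold the
constant is approached by truncated half-planes and is not attained. We also find
all cases of equality among functions of locally bounded variation, for every
\(n\geq2\) and every \(0<\alpha<1\).
\end{abstract}

\maketitle

\section{Introduction and main results}

Bourgain, Brezis, and Mironescu \cite{BBM} showed that the \(W^{\alpha,1}\) seminorm
of a smooth function, multiplied by \(1-\alpha\), tends to a multiple of
\(\|\nabla f\|_{L^1}\) as \(\alpha\to1^-\). This paper concerns a pointwise comparison
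in which the same factor appears. All functions are real-valued, and \(n\geq2\).
For \(0<s<n\), the Riesz potential of order \(s\) is
\[
I_sg(x)=\gamma_{n,s}\int_{\mathbb R^n}\frac{g(y)}{|x-y|^{n-s}}\,dy,
\qquad
\gamma_{n,s}=\frac{\Gamma((n-s)/2)}{2^s\pi^{n/2}\Gamma(s/2)},
\]
and for \(0<\alpha<1\), Spector's nonlinear fractional derivative \cite{Spector} is
\[
\mathcal D^\alpha f(x)=\int_{\mathbb R^n}\frac{|f(x)-f(y)|}{|x-y|^{n+\alpha}}\,dy .
\]
Put
\[
R_\alpha(f,x)=\frac{(1-\alpha)I_\alpha(\mathcal D^\alpha f)(x)}{I_1(|\nabla f|)(x)},
\qquad
C^*_{n,\alpha}=\sup_{\substack{f\in C_c^\infty(\mathbb R^n)\setminus\{0\}\\ x\in\mathbb R^n}}R_\alpha(f,x).
\]
Hoang, Moen, and P\'erez \cite{HMP} proved that \(C^*_{n,\alpha}\) is finite, with a
bound that stays finite as \(\alpha\to1^-\). Thus
\begin{equation}\label{eq:main}
(1-\alpha)I_\alpha(\mathcal D^\alpha f)(x)\leq C^*_{n,\alpha}\,I_1(|\nabla f|)(x).
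\end{equation}
Claros and P\'erez \cite{CP} showed that, for fixed \(f\) and \(x\), the quotient
\(R_\alpha(f,x)\) tends to \(\int_{\mathbb S^{n-1}}|\omega_1|\,d\sigma(\omega)\) as
\(\alpha\to1^-\). Related sharp bounds of power-weighted Gagliardo seminorms by
weighted norms of the derivative were obtained on the half-line by Kijaczko
\cite{Kijaczko}.

The work closest to ours is that of Jleli and Samet \cite{JS}. For \(n\geq3\) they
proved that \(C^*_{n,\alpha}\) is attained by monotone functions of the distance to
\(x\), and thereby found its value. For \(n=2\) they proved that
\(C^*_{2,\alpha}=4+O(1-\alpha)\), and that the supremum over functions radial about
\(x\) equals
\begin{equation}\label{eq:Crad}
C^{\rm rad}_{2,\alpha}=\kappa_\alpha\left(\frac{2\Gamma(1-\alpha)}{\Gamma(1-\alpha/2)^2}-1\right),
\qquad
\kappa_\alpha=\frac{2^{2-\alpha}\pi(1-\alpha)}{\alpha^2}\,\frac{\Gamma(1-\alpha/2)}{\Gamma(\alpha/2)}.
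\end{equation}
They left the value of \(C^*_{2,\alpha}\) open, and asked in \cite[Section~6.1]{JS}
whether \(C^*_{2,\alpha}=C^{\rm rad}_{2,\alpha}\) for all \(\alpha\), or at least for
\(\alpha\) close to \(1\).

We have two aims: to compute \(C^*_{2,\alpha}\) for all \(\alpha\), and to describe
every case of equality in \eqref{eq:main} in every dimension. In the plane a second
constant competes with \eqref{eq:Crad}, namely
\[
C^{\rm ang}_{2,\alpha}=\kappa_\alpha\tan\frac{\pi\alpha}{2}.
\]
It comes from the indicator function of a half-plane whose boundary passes through
\(x\), cut off slowly near \(x\) and near infinity.

\begin{theorem}\label{thm:constant}
For every \(0<\alpha<1\),
\begin{equation}\label{eq:constant}
C^*_{2,\alpha}=\kappa_\alpha\max\left\{\frac{2\Gamma(1-\alpha)}{\Gamma(1-\alpha/2)^2}-1,\ \tan\frac{\pi\alpha}{2}\right\}.
\end{equation}
The two entries of the maximum agree at exactly one point \(\alpha_*\in(0,1)\).
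We have \(\alpha_*>5/6\), and
\[
C^*_{2,\alpha}=C^{\rm rad}_{2,\alpha}>C^{\rm ang}_{2,\alpha}\quad\text{if }\alpha<\alpha_*,
\qquad
C^*_{2,\alpha}=C^{\rm ang}_{2,\alpha}>C^{\rm rad}_{2,\alpha}\quad\text{if }\alpha>\alpha_*.
\]
\end{theorem}

Numerically \(\alpha_*\approx0.868\); this value is not used in the proofs. Both
forms of the question in \cite{JS} therefore have a negative answer. The theorem
also gives the next term in the expansion of \cite[Theorem~1.1]{JS}, and measures
the loss caused by restricting to radial functions.

\begin{corollary}\label{cor:asymptotics}
Let \(\gamma_E\) be Euler's constant. As \(\alpha\to1^-\),
\begin{align*}
C^*_{2,\alpha}&=4+4(2-\gamma_E-\log2)(1-\alpha)+O\bigl((1-\alpha)^2\bigr),\\
C^*_{2,\alpha}-C^{\rm rad}_{2,\alpha}&=(2\pi-8\log2)(1-\alpha)+O\bigl((1-\alpha)^2\bigr).
\end{align*}
\end{corollary}

Since \eqref{eq:main} is an \(L^1\) inequality, equality should be studied in a class
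that allows jumps. Let \(\mathcal B_x\) be the set of all
\(f\in BV_{\rm loc}(\mathbb R^n\setminus\{x\})\) for which
\[
I_1(|Df|)(x):=\gamma_{n,1}\int_{\mathbb R^n\setminus\{x\}}\frac{d|Df|(y)}{|x-y|^{n-1}}
\]
is positive and finite. For such \(f\) we define \(R_\alpha(f,x)\) with this
denominator. The class \(\mathcal B_x\) contains
\(C_c^\infty(\mathbb R^n)\setminus\{0\}\).

\begin{theorem}\label{thm:extremizers}
Let \(n\geq2\), \(0<\alpha<1\), \(x\in\mathbb R^n\), and \(f\in\mathcal B_x\). Then
\(R_\alpha(f,x)\leq C^*_{n,\alpha}\).
\begin{enumerate}
\item[(i)] If \(n\geq3\), or if \(n=2\) and \(\alpha\leq\alpha_*\), then equality holds
if and only if \(f(y)=F(|y-x|)\) almost everywhere for a monotone function \(F\).
\item[(ii)] If \(n=2\) and \(\alpha>\alpha_*\), then the inequality is strict.
\end{enumerate}
\end{theorem}

For \(n\geq3\) and smooth \(f\), the ``if'' part of (i) is contained in
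\cite[Theorem~1.3]{JS}.

Let us describe the proofs. We start from the reduction of \cite{JS}, which moves
the problem to a cylinder and bounds \(R_\alpha\) in terms of a function
\(A_\alpha(\beta)\) of the angle \(\beta\in[0,\pi/2]\) between \(\nabla f\) and the
radial direction. This bound is exact at \(\beta=0\). We observe that it is also
asymptotically exact at \(\beta=\pi/2\), and that \(A_\alpha(\pi/2)>A_\alpha(0)\) for
\(\alpha>\alpha_*\). The rearrangement argument used in \cite{JS} for \(n\geq3\)
therefore cannot settle the planar case.

The main work is to exclude the intermediate angles, which correspond to
logarithmic spirals. The familiar identity
\(\Delta|z|^{-\alpha}=\alpha^2|z|^{-2-\alpha}\) and Green's formula reduce
\(A_\alpha(\beta)\) to line integrals, which we expand in a series with positive
terms. We estimate the terms by H\"older's inequality with exponents
\(1/\sin^2\beta\) and \(1/\cos^2\beta\), a device borrowed from Ball's proof of the
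cube slicing theorem \cite{Ball}.

Section~\ref{sec:constant} contains the proofs of Theorem~\ref{thm:constant} and
Corollary~\ref{cor:asymptotics}, and Section~\ref{sec:extremizers} that of
Theorem~\ref{thm:extremizers}. In Section~\ref{sec:remarks} we record a refined
planar inequality and a geometric form of the results.

\section{The sharp constant \(C^*_{2,\alpha}\)}\label{sec:constant}

We prepare the proof of Theorem~\ref{thm:constant} with a sequence of lemmas. The
first is stated for all \(n\geq2\), because it is needed again in
Section~\ref{sec:extremizers}. By translation invariance we take \(x=0\) from now on.

Let \(\mathcal C=\mathbb R\times\mathbb S^{n-1}\). For \(f\in\mathcal B_0\), put
\(u(t,\omega)=f(e^t\omega)\). The map \((t,\omega)\mapsto e^t\omega\) is conformal with
factor \(e^t\), so
\begin{equation}\label{eq:denominator}
I_1(|Df|)(0)=\gamma_{n,1}|Du|(\mathcal C).
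\end{equation}
Define \(\beta_u\in[0,\pi/2]\), \(|Du|\)-almost everywhere, by
\(|D_tu|=\cos\beta_u\,|Du|\). Let \(\mathbb S_\omega\) be the unit sphere of
\(\omega^\perp\); zero-dimensional spheres carry counting measure. Set
\begin{align*}
K(\tau,\theta)&=\frac{2\cosh\bigl(\frac{n-\alpha}{2}\tau\bigr)}{[2(\cosh\tau-\cos\theta)]^{(n+\alpha)/2}},\\
J_u(\tau,\theta)&=\int_{\mathcal C}\int_{\mathbb S_\omega}
|u(t+\tau,\omega\cos\theta+\eta\sin\theta)-u(t,\omega)|\,d\sigma(\eta)\,d\sigma(\omega)\,dt,\\
H_u(\tau,\theta)&=\int_{\mathcal C}\int_{\mathbb S^{n-2}}
|\tau\cos\beta_u+\theta\eta_1\sin\beta_u|\,d\sigma(\eta)\,d|Du|,\\
A_{n,\alpha}(\beta)&=\int_0^\infty\!\!\int_0^\pi K(\tau,\theta)\sin^{n-2}\theta
\int_{\mathbb S^{n-2}}|\tau\cos\beta+\theta\eta_1\sin\beta|\,d\sigma(\eta)\,d\theta\,d\tau .
\end{align*}
The last integral is finite, since \(K\) has a singularity of order \(n+\alpha\) at
the origin and is \(O(e^{-\alpha|\tau|})\) at infinity. For smooth functions the next
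lemma is due to Jleli and Samet \cite[Lemmas~2.1 and~3.3]{JS}, and we follow their
argument.

\begin{lemma}\label{lem:cylinder}
For \(f\in\mathcal B_0\),
\begin{equation}\label{eq:numerator}
I_\alpha(\mathcal D^\alpha f)(0)=\gamma_{n,\alpha}\int_0^\infty\!\!\int_0^\pi
K(\tau,\theta)J_u(\tau,\theta)\sin^{n-2}\theta\,d\theta\,d\tau
\end{equation}
and
\begin{equation}\label{eq:directional}
I_\alpha(\mathcal D^\alpha f)(0)\leq\gamma_{n,\alpha}\int_{\mathcal C}A_{n,\alpha}(\beta_u)\,d|Du|.
\end{equation}
Equality holds in \eqref{eq:directional} if and only if \(J_u=H_u\) almost everywhere
in \((0,\infty)\times(0,\pi)\). If \(u\) depends only on \(t\), this happens if and only
if \(u\) is monotone.
\end{lemma}

\begin{proof}
With \(y=e^t\omega\) and \(z=e^{t+\tau}\omega'\), we have
\[
\frac{dy\,dz}{|y|^{n-\alpha}|y-z|^{n+\alpha}}
=\frac{e^{(n-\alpha)\tau/2}\,dt\,d\tau\,d\sigma(\omega)\,d\sigma(\omega')}
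{[2(\cosh\tau-\omega\cdot\omega')]^{(n+\alpha)/2}}.
\]
Write \(\omega'=\omega\cos\theta+\eta\sin\theta\). Exchanging the two points shows that
\(J_u\) is even in \(\tau\), and \eqref{eq:numerator} follows.

We claim that \(J_u\leq H_u\). If \(u\) is smooth, bound the increment in \(J_u\) by the
integral of the absolute value of the derivative of \(u\) along
\[
s\longmapsto(t+s\tau,\ \omega\cos s\theta+\eta\sin s\theta),\qquad 0\leq s\leq1 .
\]
Translations in \(t\) and the geodesic flow of the sphere preserve
\(d\sigma(\eta)\,d\sigma(\omega)\,dt\). Hence
\[
J_u(\tau,\theta)\leq\int_{\mathcal C}\int_{\mathbb S_\omega}
|\tau\,\partial_tu+\theta\,\nabla_\omega u\cdot\eta|\,d\sigma(\eta)\,d\sigma(\omega)\,dt=H_u(\tau,\theta).
\]
In general, convolve \(u\) with a smooth approximate identity on the group
\(\mathbb R\times SO(n)\). This gives smooth functions \(u_j\) that converge to \(u\)
almost everywhere along a subsequence. The quantity \(H_u(\tau,\theta)\) is the total
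variation of \(Du\) with respect to a seminorm on the tangent spaces that is
invariant under the group. Thus \(H_{u_j}\leq H_u\) by Minkowski's inequality, and
Fatou's lemma proves the claim. Now \eqref{eq:directional} and its equality condition
follow from Tonelli's theorem.

If \(u=u(t)\), then \(J_u\) and \(H_u\) are the same multiple of
\[
\int_{\mathbb R}\bigl|u'((t,t+\tau))\bigr|\,dt
\qquad\text{and}\qquad
\int_{\mathbb R}|u'|((t,t+\tau))\,dt,
\]
respectively, where \(u'\) is regarded as a measure. These agree for almost all
\(\tau>0\) exactly when \(u'\) has constant sign.
\end{proof}

For the rest of this section \(n=2\). We identify \(\mathbb S^1\) with
\(\mathbb R/2\pi\mathbb Z\) and write \(A_\alpha=A_{2,\alpha}\). With
\(\Sigma=\mathbb R\times(-\pi,\pi)\), we have
\begin{equation}\label{eq:A2}
A_\alpha(\beta)=\frac12\int_\Sigma|\tau\cos\beta+\theta\sin\beta|\,K(\tau,\theta)\,d\tau\,d\theta,
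\qquad
(1-\alpha)\frac{\gamma_{2,\alpha}}{\gamma_{2,1}}=\frac{\alpha^2\kappa_\alpha}{2\pi}.
\end{equation}

\begin{lemma}\label{lem:lower}
For every \(0<\alpha<1\),
\[
C^*_{2,\alpha}\geq\frac{\alpha^2\kappa_\alpha}{2\pi}\max\{A_\alpha(0),A_\alpha(\pi/2)\}.
\]
\end{lemma}

\begin{proof}
The bound with \(A_\alpha(0)\) follows from Lemma~\ref{lem:cylinder}, applied to a
smooth monotone radial function. For the other bound, take
\(0\leq\chi\in C_c^\infty(\mathbb R)\) with integral one and a nonconstant
\(g\in C^\infty(\mathbb S^1)\). The function \(u_L(t,\varphi)=\chi(t/L)g(\varphi)\)
corresponds to some \(f_L\in C_c^\infty(\mathbb R^2\setminus\{0\})\). As \(L\to\infty\),
\[
L^{-1}|Du_L|(\mathcal C)\to\|g'\|_{L^1},
\qquad
L^{-1}J_{u_L}(\tau,\theta)\to2\|g(\cdot+\theta)-g\|_{L^1}.
\]
By \eqref{eq:denominator}, \eqref{eq:numerator}, and Fatou's lemma,
\[
C^*_{2,\alpha}\geq\frac{\alpha^2\kappa_\alpha}{2\pi}\int_0^\infty\!\!\int_0^\pi
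K(\tau,\theta)\,\frac{2\|g(\cdot+\theta)-g\|_{L^1}}{\|g'\|_{L^1}}\,d\theta\,d\tau .
\]
Let \(g\) run through mollifications of \(\mathbf 1_{(0,\pi)}\). Then \(\|g'\|_{L^1}=2\),
and \(\|g(\cdot+\theta)-g\|_{L^1}\to2\theta\) for every \(\theta\in[0,\pi]\). Since
\(A_\alpha(\pi/2)=2\int_0^\infty\int_0^\pi\theta K\,d\theta\,d\tau\), a second use of
Fatou's lemma finishes the proof.
\end{proof}

To state the expansion of \(A_\alpha\), let \(c(y)=\cos y\) for \(0\leq y\leq\pi/2\) and
\(c(y)=0\) for \(y>\pi/2\), and put
\begin{equation}\label{eq:b}
b_\alpha(x)=\frac{\cosh\alpha x}{\cosh^\alpha x}=\frac{(1+\tanh x)^\alpha+(1-\tanh x)^\alpha}{2}.
\end{equation}
Note that \(2^{\alpha-1}\leq b_\alpha\leq1\). For integers \(k\geq1\), define
\begin{align*}
T_\alpha(\beta)&=\cos\beta\int_0^{\pi/2}\bigl(b_\alpha(y\tan\beta)-2^{\alpha-1}\bigr)\,dy,\\
M_{\alpha,k}(\beta)&=\int_0^\infty b_\alpha(r\sin\beta)\sech^{2k}(r\sin\beta)\,c(r\cos\beta)^{2k}\,dr,
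\end{align*}
with \(T_\alpha(\pi/2)=0\). We write \((a)_k=a(a+1)\cdots(a+k-1)\).

\begin{lemma}\label{lem:Green}
For \(0<\alpha<1\) and \(0\leq\beta\leq\pi/2\),
\begin{equation}\label{eq:expansion}
2^{\alpha-3}\alpha^2A_\alpha(\beta)=T_\alpha(\beta)+\sum_{k=1}^\infty\frac{(\alpha/2)_k}{k!}M_{\alpha,k}(\beta).
\end{equation}
Moreover,
\begin{equation}\label{eq:endpoints}
A_\alpha(0)=\frac{2\pi}{\alpha^2}\left(\frac{2\Gamma(1-\alpha)}{\Gamma(1-\alpha/2)^2}-1\right),
\qquad
A_\alpha(\pi/2)=\frac{2\pi}{\alpha^2}\tan\frac{\pi\alpha}{2}.
\end{equation}
\end{lemma}

\begin{proof}
With \(w=\tau+i\theta\), we have \(|e^{\pm w}-1|^2=2e^{\pm\tau}(\cosh\tau-\cos\theta)\). Let
\[
U(\tau,\theta)=|e^w-1|^{-\alpha}+|e^{-w}-1|^{-\alpha}-1
=\frac{2\cosh(\alpha\tau/2)}{[2(\cosh\tau-\cos\theta)]^{\alpha/2}}-1 .
\]
A holomorphic function \(g\) satisfies
\(\Delta|g|^{-\alpha}=\alpha^2|g'|^2|g|^{-2-\alpha}\) away from its zeros. Therefore
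\(\Delta U=\alpha^2K\) in \(\Sigma\setminus\{0\}\). The function \(U\) is even in each
variable, \(\partial_\theta U=0\) on \(\partial\Sigma\), and \(U\) and \(\nabla U\) are
\(O(e^{-\alpha|\tau|})\) at infinity.

Let \(\lambda=\tau\cos\beta+\theta\sin\beta\) and \(\Omega=\Sigma\cap\{\lambda>0\}\).
Apply Green's formula to \(\lambda\) and \(U\) in \(\Omega\cap\{|w|>\varepsilon\}\). The
small half-circle contributes \(O(\varepsilon^{1-\alpha})\). Letting
\(\varepsilon\to0\), we get from \eqref{eq:A2}
\[
\alpha^2A_\alpha(\beta)=\int_\Omega\lambda\,\Delta U=-\int_{\partial\Omega}U\,\partial_\nu\lambda,
\]
where \(\nu\) is the outer normal. We have \(\partial_\nu\lambda=-1\) on
\(\{\lambda=0\}\). The rest of \(\partial\Omega\) consists of the sets
\(\{\theta=\pm\pi,\ \tau>\mp\pi\tan\beta\}\), where
\(\partial_\nu\lambda=\pm\sin\beta\). Hence
\begin{equation}\label{eq:line}
\alpha^2A_\alpha(\beta)=2\int_0^{\pi/\cos\beta}U(r\sin\beta,r\cos\beta)\,dr
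-2\sin\beta\int_0^{\pi\tan\beta}U(\tau,\pi)\,d\tau,
\end{equation}
both upper limits being infinite if \(\beta=\pi/2\).

Since \(2(\cosh2x-\cos2y)=4(\cosh^2x-\cos^2y)\), the binomial series gives
\[
2^{\alpha-1}U(2x,2y)=b_\alpha(x)-2^{\alpha-1}
+b_\alpha(x)\sum_{k=1}^\infty\frac{(\alpha/2)_k}{k!}\sech^{2k}x\,\cos^{2k}y .
\]
The series has nonnegative terms and vanishes at \(y=\pi/2\). Insert this in
\eqref{eq:line} and use \(1/\cos\beta-\sin\beta\tan\beta=\cos\beta\) to obtain
\eqref{eq:expansion}.

At \(\beta=0\), formula \eqref{eq:line} reads
\[
\alpha^2A_\alpha(0)=2^{3-\alpha}\int_0^{\pi/2}\sin^{-\alpha}y\,dy-2\pi
=\frac{4\pi\Gamma(1-\alpha)}{\Gamma(1-\alpha/2)^2}-2\pi,
\]
by the duplication formula. This agrees with \cite[Lemma~2.4]{JS}. At
\(\beta=\pi/2\), the substitution \(s=e^{\pm\tau}\) gives
\[
\frac{\alpha^2}{2}A_\alpha(\pi/2)=\int_0^\infty\bigl(|s-1|^{-\alpha}-(s+1)^{-\alpha}\bigr)\frac{ds}{s}.
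\]
If we insert a factor \(s^z\) with \(0<z<\alpha\), the integral becomes
\[
\mathrm B(\alpha-z,1-\alpha)+\mathrm B(z,1-\alpha)-\mathrm B(z,\alpha-z),
\]
where \(\mathrm B\) is Euler's beta function. Let \(z\to0\), using dominated
convergence. With \(\psi=\Gamma'/\Gamma\), the limit is
\[
\frac{\pi}{\sin\pi\alpha}+\psi(\alpha)-\psi(1-\alpha)
=\frac{\pi}{\sin\pi\alpha}-\pi\cot\pi\alpha=\pi\tan\frac{\pi\alpha}{2}.\qedhere
\]
\end{proof}

We estimate the two parts of \eqref{eq:expansion} separately. Inequality
\eqref{eq:power} below is of the same type as Tops\o e's power bound for the binary
entropy \cite{Topsoe}.

\begin{lemma}\label{lem:T}
Let \(0\leq\beta\leq\pi/2\). Then
\begin{align}
T_\alpha(\beta)&\leq T_\alpha(0)\cos^2\beta &&\text{if }5/6\leq\alpha<1,\label{eq:Tlarge}\\
T_\alpha(\beta)&\leq T_\alpha(0)-\frac{\alpha}{5}\sin^2\beta &&\text{if }0<\alpha\leq5/6.\label{eq:Tsmall}
\end{align}
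\end{lemma}

\begin{proof}
By continuity we may assume that \(\beta<\pi/2\). We shall use the bounds
\(0.109<1-2^{-1/6}<1/9\).

Let \(\alpha\geq5/6\). We first show that
\begin{equation}\label{eq:power}
b_\alpha(x)-2^{\alpha-1}\leq(1-2^{\alpha-1})\sech^{5/4}x .
\end{equation}
Put \(z=\tanh^2x\). By \eqref{eq:b},
\[
\frac{1-b_\alpha(x)}{1-2^{\alpha-1}}=\sum_{j\geq1}p_jz^j,
\qquad
1-\sech^{5/4}x=1-(1-z)^{5/8}=\sum_{j\geq1}q_jz^j,
\]
where
\[
p_j=\frac{\alpha\,(1-\alpha)_{2j-1}}{(1-2^{\alpha-1})(2j)!},
\qquad
q_j=\frac58\,\frac{(3/8)_{j-1}}{j!}.
\]
Both sequences are positive and have sum one. Each ratio \(p_j/p_1\) is
nonincreasing in \(\alpha\), so \(p_1=(\sum_jp_j/p_1)^{-1}\) is nondecreasing in
\(\alpha\). Thus
\[
p_1\geq\frac{5/72}{1-2^{-1/6}}>\frac58=q_1 .
\]
Furthermore,
\[
(j+1)\left(\frac{p_{j+1}}{p_j}-\frac{q_{j+1}}{q_j}\right)=\frac58-\alpha+\frac{\alpha(1+\alpha)}{4j+2}
\]
decreases in \(j\). So once the sequence \(p_j/q_j\) starts to decrease, it continues
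to do so. Since \(p_1>q_1\) and the sums agree, there is \(j_0\) such that
\(p_j\geq q_j\) for \(j\leq j_0\) and \(p_j<q_j\) for \(j>j_0\). Consequently
\[
\sum_j(p_j-q_j)z^j\geq z^{j_0}\sum_j(p_j-q_j)=0,
\]
which is \eqref{eq:power}.

With \(X=4x^2/\pi^2\), the product formula for \(\cosh\) and Bernoulli's inequality give
\[
\cosh x=\prod_{j\text{ odd}}\Bigl(1+\frac{X}{j^2}\Bigr)\geq\prod_{j\text{ odd}}(1+X)^{1/j^2}=(1+X)^{\pi^2/8}.
\]
As \(5\pi^2/32>3/2\), it follows that \(\sech^{5/4}x\leq(1+X)^{-3/2}\). Therefore
\[
T_\alpha(\beta)\leq(1-2^{\alpha-1})\cos\beta\int_0^{\pi/2}\Bigl(1+\frac{4y^2\tan^2\beta}{\pi^2}\Bigr)^{-3/2}dy
=\frac\pi2(1-2^{\alpha-1})\cos^2\beta .
\]
This is \eqref{eq:Tlarge}.

For general \(\alpha\), write
\[
\frac{T_\alpha(0)-T_\alpha(\beta)}{\alpha}
=\frac\pi2(1-\cos\beta)\frac{1-2^{\alpha-1}}{\alpha}
+\cos\beta\int_0^{\pi/2}\frac{1-b_\alpha(y\tan\beta)}{\alpha}\,dy .
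\]
The functions \(1-2^{\alpha-1}\) and \(1-b_\alpha(x)\) are concave in \(\alpha\) and
nonnegative at \(\alpha=0\). Hence the right-hand side is nonincreasing in \(\alpha\).
For \(\alpha\leq5/6\) it is at least its value at \(5/6\), which by \eqref{eq:Tlarge} is
at least \(\frac{3\pi}{5}(1-2^{-1/6})\sin^2\beta\geq\frac15\sin^2\beta\).
\end{proof}

For real \(a>0\), put
\[
S(a)=\int_0^\infty\sech^{2a}x\,dx=\frac{\sqrt\pi\,\Gamma(a)}{2\Gamma(a+\frac12)},
\qquad
W(a)=\int_0^{\pi/2}\cos^{2a}y\,dy=\frac{\sqrt\pi\,\Gamma(a+\frac12)}{2\Gamma(a+1)}.
\]
If we define \(h\) by \(h(1/a)=\log\bigl(\sqrt a\,\Gamma(a)/\Gamma(a+\frac12)\bigr)\), then
\begin{equation}\label{eq:SW}
S(a)=\sqrt{\frac{\pi}{4a}}\,e^{h(1/a)},\qquad W(a)=\sqrt{\frac{\pi}{4a}}\,e^{-h(1/a)}.
\end{equation}
Stirling's formula gives \(h(0^+)=0\), and Gauss's integral for \(\psi\) gives
\[
\frac{d}{da}h(1/a)=\frac1{2a}+\psi(a)-\psi\Bigl(a+\frac12\Bigr)=-\frac12\int_0^\infty e^{-at}\tanh\frac t4\,dt .
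\]
After an integration by parts this becomes
\(h'(z)=\frac18\int_0^\infty e^{-t}\sech^2(zt/4)\,dt\). Thus \(h\) is increasing and
concave. From \(1-x^2\leq\sech^2x\leq1\) we obtain
\begin{equation}\label{eq:hbounds}
\frac18-\frac{z^2}{64}\leq h'(z)\leq\frac18,
\qquad
\frac z8-\frac{z^3}{192}\leq h(z)\leq\frac z8 .
\end{equation}

\begin{lemma}\label{lem:Holder}
Let \(k\geq1\) be an integer, \(k\leq\ell\leq k+\frac1{14}\), and \(0<\beta<\pi/2\). Then
\[
\int_0^\infty\sech^{2\ell}(r\sin\beta)\,c(r\cos\beta)^{2k}\,dr<S(\ell)\sin^2\beta+W(k)\cos^2\beta .
\]
\end{lemma}

\begin{proof}
Put \(v=\sin^2\beta\), \(z=1/k\), and \(\zeta=1/\ell\). Then \(0\leq z-\zeta\leq z^2/14\) and
\(\log(\ell/k)\leq z/14\). By H\"older's inequality and \eqref{eq:SW}, the integral is
at most
\begin{equation}\label{eq:Holder}
\left(\frac{S(\ell/v)}{\sqrt v}\right)^{v}\left(\frac{W(k/(1-v))}{\sqrt{1-v}}\right)^{1-v}
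=S(\ell)^vW(k)^{1-v}e^{E},
\end{equation}
where
\[
E=(1-v)\bigl[h(z)-h((1-v)z)\bigr]-v\bigl[h(\zeta)-h(v\zeta)\bigr].
\]
Concavity gives \(h((1-v)z)\geq(1-v)h(z)\) and
\(h(\zeta)-h(v\zeta)\geq(1-v)\zeta h'(\zeta)\). Hence
\(E\leq v(1-v)[h(z)-\zeta h'(\zeta)]\). If \(k\geq2\), then \eqref{eq:hbounds} yields
\[
h(z)-\zeta h'(\zeta)\leq\frac{z-\zeta}{8}+\frac{z^3}{64}\leq\Bigl(\frac1{112}+\frac1{128}\Bigr)z^2<0.017z^2 .
\]
If \(k=1\), then \(h(1)=\log(2/\sqrt\pi)<0.1208\). Also \(14/15\leq\zeta\leq1\), and
\(\zeta/8-\zeta^3/64\) increases on this interval, so \(\zeta h'(\zeta)>0.1039\).
In both cases,
\begin{equation}\label{eq:E}
E<0.017\,v(1-v)z^2 .
\end{equation}

We compare this with the gap between the arithmetic and geometric means. Let
\(\delta=\log(S(\ell)/W(k))\). By \eqref{eq:SW} and \eqref{eq:hbounds},
\[
\delta=h(z)+h(\zeta)-\frac12\log\frac\ell k
\geq2h(z)-\frac{z^2}{112}-\frac{z}{28}
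\geq\Bigl(\frac14-\frac1{96}-\frac1{112}-\frac1{28}\Bigr)z>0.194z .
\]
Therefore
\begin{align*}
\log\frac{vS(\ell)+(1-v)W(k)}{S(\ell)^vW(k)^{1-v}}
&=\log(ve^\delta+1-v)-v\delta
=v(1-v)\int_0^\delta\frac{e^s-1}{ve^s+1-v}\,ds\\
&\geq v(1-v)\int_0^{0.194z}(1-e^{-s})\,ds\\
&\geq v(1-v)\frac{(0.194z)^2}{2}\Bigl(1-\frac{0.194}{3}\Bigr)
>0.0175\,v(1-v)z^2 .
\end{align*}
By \eqref{eq:E} this exceeds \(E\), and \eqref{eq:Holder} gives the result.
\end{proof}

\begin{lemma}\label{lem:M}
Let \(5/6\leq\alpha<1\), \(k\geq1\), and \(0<\beta<\pi/2\). Then
\[
M_{\alpha,k}(\beta)<M_{\alpha,k}(0)\cos^2\beta+M_{\alpha,k}(\pi/2)\sin^2\beta .
\]
\end{lemma}

\begin{proof}
For \(x\geq0\), write \(b_\alpha(x)=e^{-\phi(s)}\) with \(s=\log\cosh x\). Then \(\phi(0)=0\) and
\[
\phi'(s)=\alpha\Bigl(1-\frac{\tanh\alpha x}{\tanh x}\Bigr).
\]
The quotient \(\tanh\alpha x/\tanh x\) increases from \(\alpha\) to \(1\), because its
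logarithmic derivative \(2\alpha/\sinh2\alpha x-2/\sinh2x\) is positive. So \(\phi\) is
strictly concave and \(0\leq\phi'\leq\alpha(1-\alpha)\leq5/36<1/7\). In particular,
\(\sech^{1/7}x\leq b_\alpha(x)\leq1\). By continuity of \(S\), there is
\(\ell\in[k,k+\frac1{14}]\) with
\[
S(\ell)=\int_0^\infty b_\alpha(x)\sech^{2k}x\,dx=M_{\alpha,k}(\pi/2).
\]

The function \(d(x)=b_\alpha(x)\sech^{2k}x-\sech^{2\ell}x\) has integral zero over
\((0,\infty)\). It has the same sign as \(2(\ell-k)s-\phi(s)\), which is strictly convex
in \(s\) and vanishes at \(s=0\). Hence there is \(x_0>0\) such that \(d<0\) on \((0,x_0)\)
and \(d>0\) on \((x_0,\infty)\). The function \(g(x)=c(x\cot\beta)^{2k}\) is
nonincreasing, so
\[
\int_0^\infty d(x)g(x)\,dx=\int_0^\infty d(x)\bigl(g(x)-g(x_0)\bigr)\,dx\leq0 .
\]
With \(x=r\sin\beta\), this says that \(M_{\alpha,k}(\beta)\) is at most the integral in
Lemma~\ref{lem:Holder}. Since \(M_{\alpha,k}(0)=W(k)\), that lemma gives the claim.
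\end{proof}

\begin{lemma}\label{lem:angles}
We have
\begin{align}
A_\alpha(\beta)&<A_\alpha(0)\cos^2\beta+A_\alpha(\pi/2)\sin^2\beta
&&\text{if }\ 5/6\leq\alpha<1,\ \ 0<\beta<\pi/2,\label{eq:chord}\\
A_\alpha(\beta)&<A_\alpha(0)
&&\text{if }\ 0<\alpha\leq5/6,\ \ 0<\beta\leq\pi/2.\label{eq:small}
\end{align}
In particular, for every \(0<\alpha<1\), the maximum of \(A_\alpha\) over \([0,\pi/2]\) is
attained only at endpoints.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:chord} follows from \eqref{eq:expansion}, \eqref{eq:Tlarge},
Lemma~\ref{lem:M}, and \(T_\alpha(\pi/2)=0\).

Let \(\alpha\leq5/6\). Using \(b_\alpha\leq1\) and, if \(\beta<\pi/2\),
Lemma~\ref{lem:Holder} with \(\ell=k\), we get
\[
M_{\alpha,k}(\beta)-M_{\alpha,k}(0)\leq\bigl(S(k)-W(k)\bigr)\sin^2\beta .
\]
Next,
\[
\frac{(\alpha/2)_k}{k!}\leq\alpha\frac{(1/2)_k}{k!}=\frac{\alpha}{2kS(k)},
\qquad
0\leq1-\frac{W(k)}{S(k)}=1-e^{-2h(1/k)}\leq\frac1{4k},
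\]
and \(W(1)/S(1)=\pi/4\). Hence
\[
\sum_{k\geq1}\frac{(\alpha/2)_k}{k!}\bigl(S(k)-W(k)\bigr)
\leq\alpha\left[\frac12\Bigl(1-\frac\pi4\Bigr)+\frac18\Bigl(\frac{\pi^2}{6}-1\Bigr)\right]<0.19\,\alpha .
\]
Together with \eqref{eq:expansion} and \eqref{eq:Tsmall}, this gives
\[
2^{\alpha-3}\alpha^2\bigl(A_\alpha(\beta)-A_\alpha(0)\bigr)\leq-0.01\,\alpha\sin^2\beta<0.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:constant}}

\begin{proof}
By \eqref{eq:denominator}, \eqref{eq:directional}, and Lemma~\ref{lem:angles}, the lower
bound in Lemma~\ref{lem:lower} is also an upper bound. Formula \eqref{eq:constant}
now follows from \eqref{eq:endpoints}.

The difference \(C^{\rm ang}_{2,\alpha}-C^{\rm rad}_{2,\alpha}\) has the sign of
\[
G(\alpha)=\log\frac{(1+\tan\frac{\pi\alpha}{2})\,\Gamma(1-\alpha/2)^2}{2\Gamma(1-\alpha)}.
\]
We use the identities
\[
1+\tan\frac{\pi\alpha}{2}=\frac{\sqrt2\sin(\frac{\pi\alpha}{2}+\frac\pi4)}{\cos\frac{\pi\alpha}{2}},
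\qquad
\frac{\pi^2}{4\cos^2\frac{\pi\alpha}{2}}=\sum_{j\in\mathbb Z}\frac1{(2j-1-\alpha)^2},
\]
and \(\psi'(a)=\sum_{j\geq0}(j+a)^{-2}\). They give
\[
G''(\alpha)=-\frac{\pi^2}{4\sin^2(\frac{\pi\alpha}{2}+\frac\pi4)}
+\sum_{j\geq1}\left(\frac1{(2j-1+\alpha)^2}+\frac1{(2j-\alpha)^2}\right).
\]
The sum is convex on \([0,1]\) and equals \(\pi^2/6\) at both endpoints. Hence
\(G''\leq-\pi^2/4+\pi^2/6<0\). As \(\varepsilon=1-\alpha\to0^+\), the values
\(\psi(1)=-\gamma_E\) and \(\psi(1/2)=-\gamma_E-2\log2\) give
\begin{equation}\label{eq:near-one}
\tan\frac{\pi\alpha}{2}=\frac{2}{\pi\varepsilon}+O(\varepsilon),
\qquad
\frac{2\Gamma(1-\alpha)}{\Gamma(1-\alpha/2)^2}=\frac{2}{\pi\varepsilon}+\frac{4\log2}{\pi}+O(\varepsilon).
\end{equation}
Since \(4\log2<\pi\), the function \(G\) is positive for all \(\alpha\) close to \(1\),
whereas \(G(0)=-\log2\). By strict concavity, \(G\) has exactly one zero \(\alpha_*\) in
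\((0,1)\), and it is negative before \(\alpha_*\) and positive after it. Finally,
\eqref{eq:small} with \(\beta=\pi/2\) shows that \(\alpha_*>5/6\).
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:asymptotics}}

\begin{proof}
With \(\varepsilon=1-\alpha\),
\[
\kappa_\alpha=\frac{2\pi\varepsilon\,2^{\varepsilon}}{(1-\varepsilon)^2}\,
\frac{\Gamma(\frac{1+\varepsilon}{2})}{\Gamma(\frac{1-\varepsilon}{2})}
=2\pi\varepsilon\bigl(1+(2-\gamma_E-\log2)\varepsilon+O(\varepsilon^2)\bigr).
\]
For \(\alpha>\alpha_*\) we have \(C^*_{2,\alpha}=\kappa_\alpha\tan(\pi\alpha/2)\). Both
expansions now follow from \eqref{eq:Crad} and \eqref{eq:near-one}.
\end{proof}

\section{The extremizers for \(n\geq2\)}\label{sec:extremizers}

To prove Theorem~\ref{thm:extremizers} for \(n\geq3\) we need a strict form of
\cite[Lemma~3.4]{JS}. Let
\[
\rho(\tau,\theta)=K(\tau,\theta)\Bigl(\frac{\sin\theta}{\theta}\Bigr)^{n-2}\quad(0<\theta<\pi),
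\qquad
\rho(\tau,\theta)=0\quad(\theta\geq\pi).
\]
The following fact is established in the proof of that lemma: \emph{if \(n\geq3\),
\(0<\alpha<1\), and \(r>0\), then \(\theta\mapsto\rho(\sqrt{r^2-\theta^2},\theta)\) has
negative derivative on \(0<\theta<\min\{r,\pi\}\).} It is the only result of \cite{JS}
that we use without proof.

\begin{lemma}\label{lem:strict}
If \(n\geq3\), \(0<\alpha<1\), and \(0<\beta\leq\pi/2\), then
\(A_{n,\alpha}(\beta)<A_{n,\alpha}(0)\).
\end{lemma}

\begin{proof}
For \(z=(\tau,y)\in\mathbb R\times\mathbb R^{n-1}\), write \(\rho(z)=\rho(\tau,|y|)\), and
let \(e_\beta=(\cos\beta,\sin\beta,0,\dots,0)\). Polar coordinates in \(y\) give
\(A_{n,\alpha}(\beta)=\frac12\int_{\mathbb R^n}|z\cdot e_\beta|\rho(z)\,dz\). Let
\(z\mapsto z^*\) be the orthogonal reflection that exchanges \(e_0\) and \(e_\beta\). Then
\[
A_{n,\alpha}(0)-A_{n,\alpha}(\beta)
=\frac14\int_{\mathbb R^n}\bigl(|z\cdot e_0|-|z^*\cdot e_0|\bigr)\bigl(\rho(z)-\rho(z^*)\bigr)\,dz .
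\]
By the fact quoted above, on each sphere \(|z|=r\) the function \(\rho\) is
nondecreasing in \(|z\cdot e_0|\), and strictly increasing if \(r<\pi\). The integrand
is therefore nonnegative, and positive almost everywhere in \(\{|z|<\pi\}\).
\end{proof}

At \(n=2\) and \(\alpha=\alpha_*\) both endpoints maximize \(A_\alpha\). The next lemma
rules out extremizers that mix the two directions. We use the standard slicing
theory of \(BV\) functions \cite[Section~3.11]{AFP}: for almost every \(\varphi\) the
function \(u(\cdot,\varphi)\) has finite variation, and the integral of this
variation over \(\varphi\) is \(|D_tu|(\mathcal C)\).

\begin{lemma}\label{lem:threshold}
Let \(n=2\) and \(f\in\mathcal B_0\). Suppose that \(\beta_u\in\{0,\pi/2\}\)
\(|Du|\)-almost everywhere and that \(J_u=H_u\) almost everywhere. Then \(u\) depends
only on \(t\).
\end{lemma}

\begin{proof}
Let \(P=|D_tu|(\mathcal C)\), \(Q=|D_\varphi u|(\mathcal C)\), and
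\(N(z)=\|u(\cdot+z)-u\|_{L^1(\mathcal C)}\) for \(z\in\mathbb R^2\). The function \(N\) is
subadditive and \(N(z)\leq|z|\,|Du|(\mathcal C)\), so \(N\) is continuous. We have
\(J_u(\tau,\theta)=N(\tau,\theta)+N(\tau,-\theta)\) and, by the hypothesis on \(\beta_u\),
\(H_u(\tau,\theta)=2(\tau P+\theta Q)\). By continuity,
\begin{equation}\label{eq:N}
N(\tau,0)=\tau P,\qquad N(\tau,\pi)=\tau P+\pi Q\qquad\text{for all }\tau>0 .
\end{equation}

As at the end of the proof of Lemma~\ref{lem:cylinder}, the first identity implies
that \(u(\cdot,\varphi)\) is monotone for almost every \(\varphi\). Let \(u_\pm(\varphi)\)
be its limits at \(\pm\infty\), which are finite. For every \(\theta\) we have
\(N(0,\theta)<\infty\), and so \(u_\pm(\cdot+\theta)=u_\pm\) almost everywhere. Thus
\(u_\pm\) are constants. Replacing \(u\) by \(-u\) if necessary, we may assume that
almost all slices are nonincreasing.

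Put \(d_\tau(t,\varphi)=u(t+\tau,\varphi+\pi)-u(t,\varphi)\). The function \(d_0\) is
integrable and changes sign under \(\varphi\mapsto\varphi+\pi\), so its integral is
zero. Hence \(\int d_\tau=\int(d_\tau-d_0)=-\tau P\). Since \(|d_\tau|=2d_\tau^+-d_\tau\),
the second identity in \eqref{eq:N} becomes
\[
\pi Q=2\int_{\mathcal C}d_\tau^+ .
\]
Now \(d_\tau^+\leq d_0^+\), and \(d_\tau^+\to(u_+-u)^+=0\) almost everywhere as
\(\tau\to\infty\). Dominated convergence gives \(Q=0\).
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:extremizers}}

\begin{proof}
Let \(m=\max_{[0,\pi/2]}A_{n,\alpha}\). By \eqref{eq:denominator} and
\eqref{eq:directional}, every \(f\in\mathcal B_0\) satisfies
\begin{equation}\label{eq:final}
R_\alpha(f,0)\leq(1-\alpha)\frac{\gamma_{n,\alpha}}{\gamma_{n,1}}\,m .
\end{equation}
Equality holds if and only if \(J_u=H_u\) almost everywhere and
\(A_{n,\alpha}(\beta_u)=m\) \(|Du|\)-almost everywhere.

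In case (i) we have \(m=A_{n,\alpha}(0)\), by Lemma~\ref{lem:strict} if \(n\geq3\), and by
Lemma~\ref{lem:angles} and Theorem~\ref{thm:constant} if \(n=2\). By
Lemma~\ref{lem:cylinder}, all monotone radial functions in \(\mathcal B_0\) give
equality in \eqref{eq:final}. Some of them lie in \(C_c^\infty(\mathbb R^n)\), so the
right-hand side of \eqref{eq:final} is \(C^*_{n,\alpha}\).

Conversely, suppose that equality holds. If \(n\geq3\), or if \(n=2\) and
\(\alpha<\alpha_*\), then \(0\) is the only maximum point of \(A_{n,\alpha}\). Hence
\(\beta_u=0\) \(|Du|\)-almost everywhere, and \(u\) depends only on \(t\). If \(n=2\) and
\(\alpha=\alpha_*\), the same conclusion follows from Lemmas~\ref{lem:angles}
and~\ref{lem:threshold}. In either case Lemma~\ref{lem:cylinder} shows that \(u\) is
monotone.

In case (ii), the right-hand side of \eqref{eq:final} is \(C^*_{2,\alpha}\) by
Theorem~\ref{thm:constant}, and \(\pi/2\) is the only maximum point of \(A_\alpha\).
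Equality would force \(D_tu=0\). The measure \(|Du|\) would then be invariant under
translations in \(t\), which is incompatible with \(0<|Du|(\mathcal C)<\infty\).
\end{proof}

\section{Further remarks on the sharp inequality}\label{sec:remarks}

We close with two consequences of the results above.

\subsection{A refined inequality in dimension two}

For \(\alpha\geq5/6\) the radial and angular constants fit into a single inequality.
Let \(\partial_rf\) and \(\partial_\perp f=r^{-1}\partial_\varphi f\) be the components of
\(\nabla f\) in polar coordinates about the origin. Quotients by \(|\nabla f|\) are
taken to be zero where \(\nabla f=0\).

\begin{proposition}
Let \(5/6\leq\alpha<1\) and \(f\in C_c^\infty(\mathbb R^2)\setminus\{0\}\). Then
\begin{equation}\label{eq:refined}
(1-\alpha)I_\alpha(\mathcal D^\alpha f)(0)\leq
C^{\rm rad}_{2,\alpha}\,I_1\Bigl(\frac{|\partial_rf|^2}{|\nabla f|}\Bigr)(0)
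+C^{\rm ang}_{2,\alpha}\,I_1\Bigl(\frac{|\partial_\perp f|^2}{|\nabla f|}\Bigr)(0),
\end{equation}
and neither constant can be lowered. If \(\alpha>\alpha_*\), then
\begin{equation}\label{eq:deficit}
C^*_{2,\alpha}-R_\alpha(f,0)\geq\bigl(C^{\rm ang}_{2,\alpha}-C^{\rm rad}_{2,\alpha}\bigr)
\left(\frac{I_1(|\partial_rf|)(0)}{I_1(|\nabla f|)(0)}\right)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since \(\cos\beta_u=|\partial_rf|/|\nabla f|\), inequality \eqref{eq:refined} follows from
\eqref{eq:directional} and \eqref{eq:chord}. Monotone radial functions show that the
first constant is optimal. The functions \(f_L\) in the proof of Lemma~\ref{lem:lower}
show the same for the second, because \(I_1(|\partial_rf_L|)(0)\) does not depend on
\(L\). For \(\alpha>\alpha_*\), inequality \eqref{eq:refined} gives
\[
C^*_{2,\alpha}-R_\alpha(f,0)\geq\bigl(C^{\rm ang}_{2,\alpha}-C^{\rm rad}_{2,\alpha}\bigr)
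\frac{I_1(|\partial_rf|^2/|\nabla f|)(0)}{I_1(|\nabla f|)(0)},
\]
and \eqref{eq:deficit} follows from the Cauchy--Schwarz inequality.
\end{proof}

Above the threshold, therefore, the radial derivative makes an asymptotically
negligible contribution along every maximizing sequence.

\subsection{A geometric form}

Let \(E\subset\mathbb R^n\) have locally finite perimeter, with reduced boundary
\(\partial^*E\), and suppose that the integral on the right below is positive and
finite. Theorem~\ref{thm:extremizers} with \(f=\mathbf 1_E\) gives
\[
\int_E\int_{\mathbb R^n\setminus E}\frac{|y|^{\alpha-n}+|z|^{\alpha-n}}{|y-z|^{n+\alpha}}\,dz\,dy
\leq\frac{\gamma_{n,1}\,C^*_{n,\alpha}}{(1-\alpha)\gamma_{n,\alpha}}
\int_{\partial^*E}\frac{d\mathcal H^{n-1}(y)}{|y|^{n-1}} .
\]
By the coarea formula, the constant is optimal among such sets. If \(n\geq3\), or if
\(n=2\) and \(\alpha\leq\alpha_*\), the extremal sets are, up to null sets, the balls
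centered at the origin and their complements. If \(n=2\) and \(\alpha>\alpha_*\), the
constant equals \(2\pi\alpha^{-2}\tan(\pi\alpha/2)\) and no set is extremal.

\begin{thebibliography}{9}

\bibitem{AFP}
L. Ambrosio, N. Fusco, and D. Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{Ball}
K. Ball, \emph{Cube slicing in \(\mathbb R^n\)},
Proc. Amer. Math. Soc. \textbf{97} (1986), 465--473.

\bibitem{BBM}
J. Bourgain, H. Brezis, and P. Mironescu, \emph{Another look at Sobolev spaces},
in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001,
439--455.

\bibitem{CP}
A. Claros and C. P\'erez,
\emph{Bourgain--Brezis--Mironescu formula for Riesz potentials},
Adv. Math. \textbf{503} (2026), Art.~111226.

\bibitem{HMP}
C. Hoang, K. Moen, and C. P\'erez,
\emph{A new look at subrepresentation formulas}, arXiv:2406.13772.

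\bibitem{JS}
M. Jleli and B. Samet,
\emph{Sharp constants and first-order asymptotics in a
Bourgain--Brezis--Mironescu formula for Riesz potentials}, arXiv:2611.10656.

\bibitem{Kijaczko}
M. Kijaczko,
\emph{Reverse fractional Hardy inequalities and improvements of the classical
weighted Hardy and Rellich inequalities}, arXiv:2612.34420.

\bibitem{Spector}
D. Spector, \emph{A noninequality for the fractional gradient},
Port. Math. \textbf{76} (2019), 153--168.

\bibitem{Topsoe}
F. Tops\o e,
\emph{Bounds for entropy and divergence for distributions over a two-element set},
J. Inequal. Pure Appl. Math. \textbf{2} (2001), no.~2, Art.~25.

\end{thebibliography}

\end{document}
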